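\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The F-signature of generic complete intersections]{The F-signature of generic complete intersections\\ and the bound of Watanabe and Yoshida}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a perfect field of characteristic $p>0$. In 2004 Watanabe and Yoshida proved that a hypersurface ring of dimension $n$ and multiplicity $n$ has F-signature at most $1/(2^{n-1}(n-1)!)$. The Fermat hypersurface, which was their candidate for equality, is now known to fall short. We prove that a generic hypersurface attains the bound, for every $n\geq 2$ and every odd $p$. More generally, in odd characteristic we determine all the Frobenius splitting numbers of generic Fano complete intersections of index one and two, and the Frobenius alpha invariant of generic Fano complete intersections of any index.
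\end{abstract}

\maketitle

\section{Introduction}

Let $S=K[x_1,\dots,x_N]$ be a polynomial ring over a perfect field $K$ of characteristic $p>0$, and let $q$ denote a power of $p$. A \emph{complete intersection of type} $(N;d_1,\dots,d_c)$ is a ring $R=S/(f_1,\dots,f_c)$, where $c\geq 1$ and $f_1,\dots,f_c$ is a regular sequence of forms of degrees $d_1,\dots,d_c\geq 2$. We set
\[
n=N-c,\qquad D=d_1\cdots d_c,\qquad r=N-d_1-\cdots-d_c .
\]
These are the dimension, the multiplicity and the \emph{index} of $R$. We always assume $r\geq 1$, which is the Fano case. The Hilbert function $h(t)=\dim_K R_t$ depends only on the type. We use the word generic in the sense of Fr\"oberg \cite{Fr}.

\begin{Definition}
A complete intersection is \emph{generic} if the coefficients of $f_1,\dots,f_c$ are algebraically independent over $\FF_p$.
\end{Definition}

Over an uncountable field, this excludes countably many hypersurfaces in the space of coefficients.

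Let $\mm$ be the homogeneous maximal ideal of $R$. A \emph{$q$-map} of $R$ is an additive map $\varphi:R\to R$ such that $\varphi(a^qb)=a\varphi(b)$ for all $a,b\in R$. The \emph{splitting ideal} and the \emph{splitting number} are
\[
I_q(R)=\{g\in R \mid \varphi(g)\in\mm \text{ for every $q$-map } \varphi\},\qquad a_q(R)=\dim_K R/I_q(R).
\]
The number $a_q(R)$ is the largest rank of a free summand of $R_\mm$, viewed as a module over itself through the $q$-th power map \cite{AE,Y}. The \emph{F-signature}
\[
s(R)=\lim_{q\to\infty}\frac{a_q(R)}{q^n}
\]
was introduced by Huneke and Leuschke \cite{HL}, and the limit exists in general by Tucker \cite{Tu}. It is positive exactly when $R$ is strongly F-regular \cite{AL}. Exact values are known for toric rings \cite{Si}, for quotient singularities and for a few other special families. For hypersurfaces the value often depends on $p$ in a complicated way.

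Watanabe and Yoshida \cite[Proposition 2.4]{WY} proved that a hypersurface local ring $A$ of dimension $n$ and multiplicity $n$ satisfies
\begin{equation}\label{WYbound}
s(A)\leq \frac{1}{2^{n-1}(n-1)!}.
\end{equation}
Their statement concerns the minimal relative Hilbert--Kunz multiplicity, which equals $s(A)$ by \cite{Y}. They asked whether equality holds for the Fermat hypersurface $x_0^n+\cdots+x_n^n$ when $p>n$. Caminata, Shideler, Tucker and Zerman \cite{CSTZ} answered this in the negative, and showed that the F-signature of the Fermat hypersurface tends to the bound as $p\to\infty$. In a fixed characteristic this leaves the following problem.

\begin{Question}\label{Question}
Is the bound \eqref{WYbound} sharp? What is the F-signature of a generic hypersurface of degree $n$ in $n+1$ variables?
\end{Question}

Pande \cite{Pa} placed the bound in a geometric setting by introducing a Frobenius version $\alpha_F$ of Tian's alpha invariant. If $\iota_q(R)$ is the least degree of a nonzero element of $I_q(R)$ and $X=\operatorname{Proj}R$, then
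\[
\alpha_F(X)=\lim_{q\to\infty}\frac{\iota_q(R)}{rq}.
\]
He showed that $\alpha_F\leq 1/2$ for Fano varieties, bounded the F-signature in terms of $\alpha_F$, and computed $\alpha_F$ for toric varieties. For $n=2$ the bound \eqref{WYbound} is attained by a smooth conic. For $n\geq 4$ we know of no earlier example attaining it.

In this paper we answer Question \ref{Question} in every odd characteristic. The main step is the following result, proved as Theorem \ref{Initial degree}.

\vskip 0.2cm
\noindent\textbf{Theorem 1.} \emph{Let $R$ be a generic complete intersection of type $(N;d_1,\dots,d_c)$ and index $r\geq 1$. Assume that $p$ is odd, or that every $d_j$ is a power of $2$. Then, for every $q$,
\[
\iota_q(R)=\begin{cases}\lceil q/2\rceil & \text{if } r=1,\\ q & \text{if } r\geq 2.\end{cases}
\]
In particular $\alpha_F(X)=1/\max\{r,2\}$.}
\vskip 0.2cm

In Theorem \ref{Signature} we deduce the following.

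\vskip 0.2cm
\noindent\textbf{Theorem 2.} \emph{Under the same hypotheses, if $r\leq 2$ then
\[
a_q(R)=\sum_{t=0}^{r(q-1)}\min\{h(t),\,h(r(q-1)-t)\}\qquad\text{and}\qquad s(R)=\frac{2D}{n!}\Big(\frac r2\Big)^n .
\]
These are the largest values for a complete intersection of this type. In particular, for odd $p$, a generic hypersurface of degree $n$ in $n+1$ variables attains the bound \eqref{WYbound}.}
\vskip 0.2cm

The formula for $s(R)$ fails for every complete intersection with $r\geq 3$. It also fails for every complete intersection with $p=2$, $r=2$ and $N$ odd (Proposition \ref{Failure}). We do not decide the other cases in characteristic $2$, and for $r\geq 3$ we only obtain bounds for $s(R)$.

Our construction resembles the incremental method of Capaverde and Gao \cite{CG}, in the form used by Trung \cite{Tr} for Fr\"oberg's Conjecture. There, a question on generic forms is lifted to a complete intersection in more variables. That complete intersection is built by adjoining variables and forms step by step, keeping the standard monomials explicit, and the rank of each multiplication matrix is read off from a diagonal.

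We also adjoin variables and forms, to study multiplication by $(f_1\cdots f_c)^{q-1}$. Here the adjoined variables have higher degree, and each step adds a form of one of two fixed shapes. This gives a family of weighted complete intersections with a constant initial ideal. Its general member has type $(N;d_1,\dots,d_c)$, and on its special member the relevant pairing splits into explicit blocks.

Several ingredients are borrowed. Degenerations of hypersurfaces to weighted complete intersections go back to Mori \cite{M}. The upper bound for $a_q$ is the duality argument of \cite{WY}, and the $q$-maps in Lemma \ref{Maps} are a relative version of the usual toric splitting. Our two shapes are weighted versions of a quadric and of Cayley's cubic surface. Buchweitz and Chen \cite{BC} used these two surfaces to attain their lower bound for the Hilbert--Kunz multiplicity in $\mathbb{P}^3$.

\section{Preliminaries}

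The definition of $I_q$ makes sense for any positively graded $K$-algebra of finite type, and it is invariant under graded isomorphisms. Let $P$ be a polynomial ring over $K$ whose variables have positive degrees. Let $\nn$ be its homogeneous maximal ideal, and let $\nn^{[q]}$ be the ideal generated by the $q$-th powers of the variables. We use the following standard consequence of Fedder's description of the $q$-maps \cite{Fe}; see also \cite{AE}.

\begin{Proposition}\label{Fedder}
Let $F_1,\dots,F_b\in\nn$ be a homogeneous regular sequence, let $F=F_1\cdots F_b$, and let $R=P/(F_1,\dots,F_b)$. Then $I_q(R)$ is the image in $R$ of the ideal $\nn^{[q]}:F^{q-1}$.
\end{Proposition}

Thus $I_q(R)$ is homogeneous, and $\dim_K(R/I_q(R))_t$ is the rank of the map
\begin{equation}\label{Mult}
\cdot\,F^{q-1}:\ P_t\longrightarrow P/\nn^{[q]}.
\end{equation}

\begin{Lemma}\label{Open}
Fix $P$, $q$, $t$ and the degrees of $F_1,\dots,F_b$. There is a finite set of polynomials over $\FF_p$ in the coefficients of the $F_j$ with the following property. For a regular sequence $F_1,\dots,F_b$, one has $I_q(R)_t=0$ if and only if one of these polynomials does not vanish.
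\end{Lemma}

\begin{proof}
The number $\rho=\dim_KR_t$ is the same for all regular sequences of the given degrees. The map \eqref{Mult} has rank at most $\rho$, with equality if and only if $I_q(R)_t=0$. Take the minors of size $\rho$ of its matrix in the monomial bases.
\end{proof}

Now let $R$ be a complete intersection of type $(N;d_1,\dots,d_c)$. Its Hilbert series is
\[
\sum_t h(t)z^t=\frac{\prod_{j=1}^c(1+z+\cdots+z^{d_j-1})}{(1-z)^n},
\]
and $n\geq r+c\geq 2$. Hence $h$ is strictly increasing for $t\geq 0$, and
\begin{equation}\label{Growth}
\sum_{t=0}^{l}h(t)=\frac{D}{n!}\,l^n+O(l^{n-1}).
\end{equation}
We put $h(t)=0$ for $t<0$.

\begin{Proposition}\label{Duality}
For every $t$ we have
\[
\dim_K(R/I_q(R))_t=\dim_K(R/I_q(R))_{r(q-1)-t}\leq\min\{h(t),\,h(r(q-1)-t)\}.
\]
Consequently $s(R)\leq \dfrac{2D}{n!}\Big(\dfrac r2\Big)^n$.
\end{Proposition}

\begin{proof}
The ring $S/\nn^{[q]}$ is Gorenstein with socle in degree $N(q-1)$, and $F^{q-1}$ has degree $(N-r)(q-1)$, where $F=f_1\cdots f_c$. So multiplication by $F^{q-1}$ on this ring in degree $t$ is the transpose of the same multiplication in degree $r(q-1)-t$. This gives the equality, and the inequality follows from it. For the last claim, sum over $t$ and use \eqref{Growth}.
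\end{proof}

\section{Main results}

This section is devoted to the following theorem.

\begin{Theorem}\label{Vanishing}
Let $R$ be a generic complete intersection of type $(N;d_1,\dots,d_c)$ and index $r\geq1$. Assume that $p$ is odd, or that every $d_j$ is a power of $2$. Then $I_q(R)_t=0$ whenever
\begin{equation}\label{Range}
r=1\ \text{ and }\ 2t\leq q-1,\qquad\text{or}\qquad r\geq 2\ \text{ and }\ t\leq q-1 .
\end{equation}
\end{Theorem}

By Lemma \ref{Open}, it suffices to find, for each $q$ and $t$, one complete intersection of this type over $k=\overline{\FF}_p$ with $I_q(R)_t=0$. We construct a family of candidates in Proposition \ref{Family}, and we study its special member in Propositions \ref{Special} and \ref{Criterion}.

Let $B=k[u_1,\dots,u_r]$, with $\deg u_i=1$.

\begin{Definition}\label{Block}
A \emph{block of degree} $d\geq 2$ consists of the following data.
\begin{enumerate}
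\item If $d=2w$, we take two variables $y_1,y_2$ of degree $w$, a form $\mu_1\in B$ of degree $d$, and the polynomial
\[
E=y_1y_2-\mu_1 .
\]
\item If $d=2w+1$, we take three variables $y_1,y_2,y_3$ of degrees $w,w,1$, three forms $\mu_1,\mu_2,\mu_3\in B$ of degrees $1,1,2w-1$, and the polynomial
\[
E=y_1y_2y_3-\mu_1y_1^2-\mu_2y_2^2-\mu_3y_3^2+4\mu_1\mu_2\mu_3 .
\]
\end{enumerate}
We call the block \emph{even} or \emph{odd} accordingly.
\end{Definition}

In both cases $E$ is homogeneous of degree $d$. The degrees of the variables of the block are smaller than $d$ and add up to $d$.

We now assemble blocks one at a time, always in new variables. Start with $c$ blocks of degrees $d_1,\dots,d_c$, called the \emph{roots}. For each variable $y$ of degree at least $2$ that has been introduced, add one block of degree $\deg y$, and say that it is \emph{attached to} $y$. The process stops, because the degrees decrease. If every $d_j$ is a power of $2$, then all the blocks are even. The forms $\mu_i$ are arbitrary for now and will be chosen in Lemma \ref{Choice}.

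Let $P$ be the polynomial ring over $B$ in the variables of all the blocks, and let $E_\nu$ be the polynomial of the block $\nu$. For $\eps\in k$ set
\[
F_\nu^\eps=\begin{cases}E_\nu & \text{if $\nu$ is a root},\\ E_\nu-\eps y & \text{if $\nu$ is attached to $y$},\end{cases}
\]
and let $R^\eps$ be the quotient of $P$ by all the $F_\nu^\eps$.

\begin{Proposition}\label{Family}
{\rm (1)} For every $\eps$, the $F_\nu^\eps$ form a homogeneous regular sequence. The ring $R^\eps$ is a free $B$-module, with a basis given by the monomials in the variables of the blocks that do not involve all the variables of any one block.

{\rm (2)} For $\eps\neq0$, the graded ring $R^\eps$ is isomorphic to a complete intersection of type $(N;d_1,\dots,d_c)$.
\end{Proposition}

\begin{proof}
(1) Choose a monomial order on $P$ that first compares the sum of the exponents of the variables of the blocks. The initial term of $F_\nu^\eps$ is then the product of the variables of $\nu$. These initial terms are pairwise coprime. Hence the $F_\nu^\eps$ form a Gr\"obner basis and a regular sequence. The standard monomials are the products of a monomial of $B$ with one of the monomials in the statement.

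(2) Each variable $y$ of degree at least $2$ has exactly one block $\nu$ attached to it. The corresponding equation reads $y=\eps^{-1}E_\nu$, and $E_\nu$ involves only variables of smaller degree than $y$. We can therefore eliminate all these variables, together with the equations of the blocks that are not roots. There remain $c$ equations, of degrees $d_1,\dots,d_c$, in the variables of degree one.

The degrees of the variables of a block add up to the degree of the block. So, by induction, the root of degree $d_j$ gives rise to exactly $d_j$ variables of degree one. Together with $u_1,\dots,u_r$ these are $N$ variables. We removed as many equations as variables, so $\dim R^\eps=N-c$ by (1). Thus the $c$ remaining equations form a regular sequence.
\end{proof}

\begin{Example}\label{Quintic}
Consider the type $(6;5)$, so that $r=1$. Write $u=u_1$ and take powers of $u$ for the forms $\mu_i$. The root is odd, with variables $z_1,z_2,y_5$ of degrees $2,2,1$. An even block is attached to each of $z_1$ and $z_2$. The equations of $R^\eps$ are
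\begin{gather*}
z_1z_2y_5-uz_1^2-uz_2^2-u^3y_5^2+4u^5,\\
y_1y_2-u^2-\eps z_1,\qquad y_3y_4-u^2-\eps z_2 .
\end{gather*}
Put $Q_1=y_1y_2-u^2$ and $Q_2=y_3y_4-u^2$. For $\eps\neq0$ the ring $R^\eps$ is defined by the quintic
\[
Q_1Q_2y_5-u(Q_1^2+Q_2^2)-\eps^2u^3(y_5^2-4u^2).
\]
\end{Example}

To study $R^0$ we embed it in a ring with a simpler multiplication table. List the forms of all the blocks as $\mu_i$, $i\in\Lambda$, so that an even block contributes one index and an odd block contributes three. Let $\delta_i=\deg\mu_i\geq1$, and set
\[
T=B[\xi_i,\eta_i\mid i\in\Lambda]\,/\,(\xi_i\eta_i-\mu_i\mid i\in\Lambda),\qquad \deg\xi_i=\deg\eta_i=\delta_i/2 .
\]
For $m\in\ZZ^\Lambda$ put
\[
\chi_m=\prod_{m_i>0}\xi_i^{m_i}\prod_{m_i<0}\eta_i^{-m_i},\qquad \omega(m)=\deg\chi_m=\frac12\sum_i\delta_i|m_i| .
\]
As in Proposition \ref{Family}, the $\chi_m$ form a basis of $T$ over $B$. Write $\mu^\kappa=\prod_i\mu_i^{\kappa_i}$ and $|m|=(|m_i|)_{i\in\Lambda}$. Then
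\begin{equation}\label{Table}
\chi_m\chi_{m'}=\mu^{\kappa(m,m')}\chi_{m+m'},\qquad \kappa(m,m')=\tfrac12\big(|m|+|m'|-|m+m'|\big).
\end{equation}
In particular $\chi_m\chi_{-m}=\mu^{|m|}$, a form of degree $2\omega(m)$.

Let $L\subset\ZZ^\Lambda$ be the lattice of vectors whose three coordinates in each odd block add up to zero. For $m\in L$ the number $\omega(m)$ is an integer. For each odd block, exchanging $\xi_i$ with $\eta_i$ for its three indices is a $B$-automorphism of $T$. These automorphisms generate a $2$-group $\Gamma$, which permutes the $\chi_m$ by changing signs of coordinates of $m$. For $m\in L$ set
\[
\theta_m=\sum_{m'\in\Gamma m}\chi_{m'} .
\]
Let $T'$ be the ring of $\Gamma$-invariants of $\bigoplus_{m\in L}B\chi_m$. It is a free $B$-module with one basis element $\theta_m$ for each orbit of $\Gamma$ in $L$.

\begin{Proposition}\label{Special}
The graded $B$-algebras $R^0$ and $T'$ are isomorphic.
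\end{Proposition}

\begin{proof}
Both rings are tensor products over $B$, with one factor for each block. So we may consider a single block. If it is even, we send $y_1$ to $\xi_1$ and $y_2$ to $\eta_1$.

Suppose that the block is odd. Put $v_1=(0,1,-1)$, $v_2=(-1,0,1)$ and $v_3=(1,-1,0)$, and send
\[
y_i\longmapsto\theta_{v_i}=\xi_j\eta_l+\xi_l\eta_j,\qquad\{i,j,l\}=\{1,2,3\}.
\]
This preserves degrees. The symmetric $3\times3$ matrix $(\xi_i\eta_j+\xi_j\eta_i)$ over $\ZZ[\xi,\eta]$ has rank at most two. Its determinant is $2E$, evaluated at $y_i=\theta_{v_i}$ and $\mu_i=\xi_i\eta_i$. Hence this value of $E$ is zero over $\ZZ$, and we obtain a homomorphism $B[y_1,y_2,y_3]/(E)\to T'$ in every characteristic.

By Proposition \ref{Family}, the source has a basis consisting of $1$ and the monomials $y_i^ay_j^b$ with $i\neq j$ and $a+b>0$. Put $\|m\|=\frac12(|m_1|+|m_2|+|m_3|)$. By \eqref{Table}, the image of $y_i^ay_j^b$ is a sum of terms $\mu^\kappa\chi_m$, where $m$ is a sum of $a$ vectors $\pm v_i$ and $b$ vectors $\pm v_j$. We have $\|m\|\leq a+b$. Equality holds exactly when no two summands have opposite signs in some coordinate, and in that case $\kappa=0$. Since $v_i$ and $v_j$ have opposite signs in the coordinate $l$, equality occurs for exactly two terms, those with $m=\pm(av_i-bv_j)$. Therefore
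\[
y_i^ay_j^b\longmapsto\theta_{av_i-bv_j}+\big(\text{a $B$-linear combination of $\theta_m$ with } \|m\|<a+b\big).
\]
The six vectors $\pm v_i$ divide $L$ into six cones, each generated by a lattice basis $v_i,-v_j$. It follows that $y_i^ay_j^b\mapsto\pm(av_i-bv_j)$ is a bijection from the basis monomials other than $1$ to the nonzero orbits of $\Gamma$ in $L$. So the homomorphism is unitriangular in the two bases, and it is an isomorphism.
\end{proof}

The next lemma provides enough $q$-maps of $T'$.

\begin{Lemma}\label{Maps}
Let $\psi$ be a $q$-map of $B$. Define an additive map $\Psi:T\to T$ by
\[
\Psi(b\chi_m)=\begin{cases}\psi(b)\,\chi_{m/q}&\text{if } m\in q\ZZ^\Lambda,\\ 0&\text{otherwise},\end{cases}\qquad b\in B.
\]
Then $\Psi$ is a $q$-map of $T$, and it restricts to a $q$-map of $T'$.
\end{Lemma}

\begin{proof}
Since the $q$-th power map is additive, it suffices to check that
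\[
\Psi\big((a\chi_{m'})^q\,b\chi_m\big)=a\chi_{m'}\Psi(b\chi_m)\qquad\text{for } a,b\in B .
\]
We have $\chi_{m'}^q=\chi_{qm'}$. If $m\notin q\ZZ^\Lambda$, both sides vanish by \eqref{Table}. If $m=qm''$, then $\kappa(qm',qm'')=q\kappa(m',m'')$, and both sides equal $a\psi(b)\mu^{\kappa(m',m'')}\chi_{m'+m''}$.

Finally, for $m\in L$, the element $\Psi(b\theta_m)$ is $\psi(b)\theta_{m/q}$ if $m\in q\ZZ^\Lambda$, and is zero otherwise. In the first case $m/q\in L$. Hence $\Psi(T')\subset T'$.
\end{proof}

We write $J_q=(u_1^q,\dots,u_r^q)\subset B$.

\begin{Proposition}\label{Criterion}
Assume that $p$ is odd, or that all the blocks are even. Let $g=\sum b_m\theta_m\in T'$, where $b_m\in B$ and $m$ runs over representatives of the orbits of $\Gamma$ in $L$. If $b_m\mu^{|m|}\notin J_q$ for some $m$, then $g\notin I_q(T')$.
\end{Proposition}

\begin{proof}
Fix such an $m$. By \eqref{Table}, the coefficient of $\chi_0=1$ in $\theta_{-m}\,g$ is
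\[
\beta=\sum_{m'\in\Gamma m}b_m\mu^{|m'|}=\#(\Gamma m)\cdot b_m\mu^{|m|}.
\]
The integer $\#(\Gamma m)$ is a power of $2$, and it equals $1$ if all the blocks are even. So it is nonzero in $k$, and $\beta\notin J_q$.

Thus $\beta$ contains a monomial $u^\alpha$ with all exponents less than $q$. Such monomials form a basis of $B$ over its subring of $q$-th powers. Let $\psi$ be the $q$-map of $B$ that sends an element to the $q$-th root of its coordinate at $u^\alpha$. Then $\psi(\beta)$ has a nonzero constant term.

By Lemma \ref{Maps}, $x\mapsto\Psi(\theta_{-m}x)$ is a $q$-map of $T'$. The coefficient of $\chi_0$ in the image of $g$ is $\psi(\beta)$. All other $\chi_{m'}$ have positive degree, so this image is not in the homogeneous maximal ideal.
\end{proof}

It remains to choose the forms $\mu_i$.

\begin{Lemma}\label{Choice}
Let $q$ and $t$ satisfy \eqref{Range}. The forms $\mu_i$ can be chosen so that, for every $m\in L$ with $\omega(m)\leq t$, the map
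\begin{equation}\label{Injective}
\cdot\,\mu^{|m|}:\ B_{t-\omega(m)}\longrightarrow B/J_q
\end{equation}
is injective.
\end{Lemma}

\begin{proof}
If $r=1$, take $\mu_i=u_1^{\delta_i}$. The generator of $B_{t-\omega(m)}$ is sent to $u_1^{t+\omega(m)}$, and $t+\omega(m)\leq 2t\leq q-1$.

Let $r\geq2$. There are finitely many $m$ with $\omega(m)\leq t$. For each of them, the injectivity of \eqref{Injective} is an open condition on the coefficients of the $\mu_i$. As $k$ is algebraically closed, it is enough to satisfy each condition separately.

Fix $m$. For an even block take $\mu_i=(u_1u_2)^{\delta_i/2}$. In an odd block each $\delta_i$ is odd, and we take
\[
\mu_i=\begin{cases}u_1(u_1u_2)^{(\delta_i-1)/2}&\text{if } m_i\geq0,\\ u_2(u_1u_2)^{(\delta_i-1)/2}&\text{if } m_i<0.\end{cases}
\]
The coordinates of $m$ in an odd block add up to zero. Hence $u_1$ and $u_2$ have the same exponent in $\mu^{|m|}$, that is, $\mu^{|m|}=(u_1u_2)^{\omega(m)}$. Its product with a monomial of degree $t-\omega(m)$ has all exponents at most $t\leq q-1$. So \eqref{Injective} sends distinct monomials to distinct monomials outside $J_q$, and it is injective.
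\end{proof}

\begin{proof}[Proof of Theorem \ref{Vanishing}]
Fix $q$ and $t$ satisfying \eqref{Range}, and choose the $\mu_i$ as in Lemma \ref{Choice}. Let $g=\sum b_m\theta_m$ be a nonzero element of $T'$ of degree $t$. Some coefficient $b_m\in B_{t-\omega(m)}$ is nonzero, and then $b_m\mu^{|m|}\notin J_q$. By Proposition \ref{Criterion}, $g\notin I_q(T')$. Hence $I_q(R^0)_t=0$ by Proposition \ref{Special}.

By Proposition \ref{Family}(1) and Lemma \ref{Open}, applied in $P$, we have $I_q(R^\eps)_t=0$ for all but finitely many $\eps\in k$. Choose such an $\eps\neq0$. By Proposition \ref{Family}(2), $R^\eps$ is a complete intersection of type $(N;d_1,\dots,d_c)$.

Now apply Lemma \ref{Open} in the standard graded polynomial ring in $N$ variables. One of its polynomials does not vanish at the equations of $R^\eps$, so it is a nonzero polynomial over $\FF_p$. It cannot vanish at algebraically independent coefficients. Therefore $I_q(R)_t=0$ for generic $R$.
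\end{proof}

\begin{Remark}\label{Explicit}
For $r=1$ the forms $\mu_i=u_1^{\delta_i}$ do not depend on $q$ or $t$, and they are defined over $\FF_p$. The proof therefore gives explicit equations with a single parameter: the conclusion of Theorem \ref{Vanishing} holds for $R^\eps$, for all $q$ at once, whenever $\eps$ is transcendental over $\FF_p$. This applies, for instance, to the quintic of Example \ref{Quintic} when $p$ is odd.
\end{Remark}

\section{Application to the bound of Watanabe and Yoshida}

We first show that the range of degrees in Theorem \ref{Vanishing} is the largest possible.

\begin{Theorem}\label{Initial degree}
Let $R$ be a generic complete intersection of type $(N;d_1,\dots,d_c)$ and index $r\geq1$. Assume that $p$ is odd, or that every $d_j$ is a power of $2$. Then $\iota_q(R)=\lceil q/2\rceil$ if $r=1$, and $\iota_q(R)=q$ if $r\geq2$. In particular $\alpha_F(X)=1/\max\{r,2\}$.
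\end{Theorem}

\begin{proof}
By Theorem \ref{Vanishing}, $I_q(R)$ vanishes in all degrees below the stated values. If $r=1$ and $t=\lceil q/2\rceil$, then $q-1-t<t$, and Proposition \ref{Duality} gives
\[
\dim_K(R/I_q(R))_t\leq h(q-1-t)<h(t).
\]
So $I_q(R)_t\neq0$. If $r\geq2$, choose a variable $x_i$ that is not nilpotent in $R$. Then $x_i^q$ is a nonzero element of $I_q(R)$ of degree $q$.
\end{proof}

\begin{Theorem}\label{Signature}
Let $R$ and $p$ be as in Theorem \ref{Initial degree}. If $r\leq2$, then for every $q$
\[
a_q(R)=\sum_{t=0}^{r(q-1)}\min\{h(t),\,h(r(q-1)-t)\}\qquad\text{and}\qquad s(R)=\frac{2D}{n!}\Big(\frac r2\Big)^n ,
\]
and no complete intersection of the same type has a larger value of $a_q$ or of $s$. If $r\geq3$, then $s(R)\geq 2D/n!$.
\end{Theorem}

\begin{proof}
Let $r\leq2$. Then \eqref{Range} says exactly that $2t\leq r(q-1)$. In these degrees $\dim_K(R/I_q(R))_t=h(t)$ by Theorem \ref{Vanishing}. The symmetry in Proposition \ref{Duality} determines the other degrees, and shows that the upper bound there is attained for every $t$. Summing over $t$ and using \eqref{Growth} gives the two formulas. Maximality also follows from Proposition \ref{Duality}.

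Let $r\geq3$. The degrees $0\leq t\leq q-1$ and the degrees $r(q-1)-t$ are all distinct. Hence $a_q(R)\geq2\sum_{t=0}^{q-1}h(t)$, and we conclude by \eqref{Growth}.
\end{proof}

Taking $c=1$ and $d_1=n$ or $d_1=n-1$, we obtain the answer to Question \ref{Question}, together with its analogue in index two.

\begin{Corollary}\label{Sharp}
Let $p$ be odd, and let $f\in K[x_0,\dots,x_n]$ be a generic form of degree $d\geq 2$. Then
\[
s\big(K[x_0,\dots,x_n]/(f)\big)=\begin{cases}\dfrac{1}{2^{n-1}(n-1)!}&\text{if } d=n,\\[3mm] \dfrac{2(n-1)}{n!}&\text{if } d=n-1.\end{cases}
\]
In particular the bound \eqref{WYbound} is sharp for every $n\geq2$ and every odd $p$. The same formulas hold for $p=2$ when $d$ is a power of $2$.
\end{Corollary}

\begin{Example}
Let $p$ be odd. The splitting numbers of the cone over a generic cubic surface, and of the cone over a generic cubic threefold, are respectively
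\[
a_q=\frac{q^3+7q}{8}\qquad\text{and}\qquad a_q=\frac{q^4+3q^2}{4}.
\]
In every characteristic, the cone over a generic quartic threefold has F-signature $1/48$, and the cone over a generic intersection of two quadrics in $\mathbb{P}^5$ has F-signature $1/3$.
\end{Example}

Finally, we show that neither the restriction on the index nor the restriction on the characteristic can be dropped from the formula in Theorem \ref{Signature}.

\begin{Proposition}\label{Failure}
Let $R$ be any complete intersection of type $(N;d_1,\dots,d_c)$. Suppose that $r\geq3$, or that $p=2$, $r=2$ and $N$ is odd. Then
\[
s(R)<\frac{2D}{n!}\Big(\frac r2\Big)^n .
\]
\end{Proposition}

\begin{proof}
We may assume that $s(R)>0$. Then $R$ is strongly F-regular by \cite{AL}, hence a domain. We claim that there is a number $\lambda<r/2$ such that, for every $q\geq p$, the ideal $I_q(R)$ contains a nonzero form of degree $\lambda q$. If $r\geq3$, take $\lambda=1$ and the form $x_1^q$.

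In the second case, $F=f_1\cdots f_c$ has degree $N-2$. Consider the bilinear form on $S_1$ that sends $(\ell,\ell')$ to the coefficient of $x_1\cdots x_N$ in $\ell\ell'F$. It is alternating, because $\ell^2\in\nn^{[2]}$. As $N$ is odd, its radical contains a nonzero linear form $\ell$. By duality in $S/\nn^{[2]}$ we have $\ell F\in\nn^{[2]}$. Thus
\[
\ell^{q/2}F^{q-1}=(\ell F)^{q/2}F^{q/2-1}\in\nn^{[q]} .
\]
By Proposition \ref{Fedder}, $\ell^{q/2}\in I_q(R)$. This proves the claim with $\lambda=1/2$.

Since $R$ is a domain, the claim gives $\dim_K(R/I_q(R))_t\leq h(t)-h(t-\lambda q)$. By the symmetry in Proposition \ref{Duality},
\[
a_q(R)\leq2\sum_{t\leq r(q-1)/2}\big(h(t)-h(t-\lambda q)\big).
\]
Hence \eqref{Growth} yields $s(R)\leq\frac{2D}{n!}\big((r/2)^n-(r/2-\lambda)^n\big)$.
\end{proof}

\begin{Remark}
Proposition \ref{Failure} shows that every cubic threefold in characteristic $2$ has a cone of F-signature less than $1/4$. Its proof gives no obstruction in index one. We do not know whether \eqref{WYbound} is sharp for $p=2$ when $n$ is not a power of $2$. Our argument stops there because the factor $\#(\Gamma m)$ in Proposition \ref{Criterion} vanishes.
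\end{Remark}

\begin{thebibliography}{CSTZ}

\bibitem[AE]{AE} I. M. Aberbach and F. Enescu, \emph{The structure of F-pure rings}, Math. Z. 250 (2005), 791--806.

\bibitem[AL]{AL} I. M. Aberbach and G. J. Leuschke, \emph{The F-signature and strong F-regularity}, Math. Res. Lett. 10 (2003), 51--56.

\bibitem[BC]{BC} R.-O. Buchweitz and Q. Chen, \emph{Hilbert--Kunz functions of cubic curves and surfaces}, J. Algebra 197 (1997), 246--267.

\bibitem[CSTZ]{CSTZ} A. Caminata, S. Shideler, K. Tucker and F. Zerman, \emph{F-signature functions of diagonal hypersurfaces}, arXiv:2403.12863.

\bibitem[CG]{CG} J. Capaverde and S. Gao, \emph{Gr\"obner bases of generic ideals}, arXiv:1711.05309.

\bibitem[Fe]{Fe} R. Fedder, \emph{F-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983), 461--480.

\bibitem[Fr]{Fr} R. Fr\"oberg, \emph{An inequality for Hilbert series of graded algebras}, Math. Scand. 56 (1985), 117--144.

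\bibitem[HL]{HL} C. Huneke and G. J. Leuschke, \emph{Two theorems about maximal Cohen--Macaulay modules}, Math. Ann. 324 (2002), 391--404.

\bibitem[M]{M} S. Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. 15 (1975), 619--646.

\bibitem[Pa]{Pa} S. Pande, \emph{A Frobenius version of Tian's alpha-invariant, and the F-signature of Fano varieties}, arXiv:2311.00989.

\bibitem[Si]{Si} A. K. Singh, \emph{The F-signature of an affine semigroup ring}, J. Pure Appl. Algebra 196 (2005), 313--321.

\bibitem[Tr]{Tr} V. D. Trung, \emph{The initial ideal of generic sequences and Fr\"oberg's Conjecture}, J. Algebra 524 (2019), 79--96.

\bibitem[Tu]{Tu} K. Tucker, \emph{F-signature exists}, Invent. Math. 190 (2012), 743--765.

\bibitem[WY]{WY} K.-i. Watanabe and K.-i. Yoshida, \emph{Minimal relative Hilbert--Kunz multiplicity}, Illinois J. Math. 48 (2004), 273--294; arXiv:math/0303139.

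\bibitem[Y]{Y} Y. Yao, \emph{Observations on the F-signature of local rings of characteristic $p$}, J. Algebra 299 (2006), 198--218.

\end{thebibliography}

\end{document}
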